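\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\uu}{\mathbf u}
\newcommand{\sv}{\mathbf s}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\par\noindent{\LARGE\bf On the removability of rotation in the primitive\\ equations and the rigidity of their transformations\par}

\vspace{8mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
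A point transformation is known to remove a constant Coriolis parameter from the primitive equations on the plane. We consider these equations on an arbitrary surface, with variable Coriolis parameter and heating, and find all differential relations between generic solutions of two such systems. Five independent relations, of any finite order, force the two solutions to be connected by a point transformation from an explicit list. The number five is optimal. This gives the equivalence groupoid of the class and shows that differential substitutions and B\"acklund transformations add nothing to it. For prescribed heating, rotation is removable by any of these means if and only if the Coriolis parameter is locally the vorticity of a Killing field. The proof rests on the irreducibility of the linearized primitive equations.
}\par\vspace{3mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
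\end{center}

\section{Introduction}

A transformation between two systems of differential equations transfers what is known about one of them to the other. Point transformations can often be found, or excluded, by comparing Lie invariance algebras. This test says nothing about transformations that involve derivatives or potentials, such as those of Hopf--Cole, Miura and B\"acklund. To show that a term of a model is really essential, one has to exclude these as well.

The Coriolis term is inessential in several models of geophysical fluid dynamics, including the vorticity equation on the sphere~\cite{BP,Pl} and the shallow-water equations on the plane~\cite{Ch}. Cardoso-Bihlo and Popovych~\cite{CP} proved the same for the primitive equations on the plane with constant Coriolis parameter~$f$. They also found the point symmetry group of the unheated nonrotating system and the equivalence algebras for constant~$f$ and prescribed heating. They noted that no point transformation removes $f=f_0+\beta y$, and they left the equivalence groups uncomputed. More recently, the equivalence groupoid of the multi-layer quasi-geostrophic model was found in~\cite{KBP}, and all infinitesimal local symmetries of the three-dimensional incompressible Euler equations were shown to be point symmetries in~\cite{Sh}. We know of no result on non-point transformations of the primitive equations.

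Our aim is to decide exactly when rotation can be removed, with no assumption on the form of the transformation. We allow any horizontal metric, any $f=f(t,x)$, and heating that may depend on the unknown functions. The main result, Theorem~\ref{thm:rigid}, says that generic solutions of two such systems that satisfy five independent differential relations are connected by an explicit point transformation. The relations need not be solvable for either solution, and any number of nonlocal variables may be present. Four relations do not suffice, since they may merely identify the independent variables. The criterion for removing rotation follows in Theorem~\ref{thm:rotation}. Its sufficiency part is the familiar passage to an inertial frame, used in~\cite{BP,CP,Pl}; the new part is necessity.

The key step is a second result, Theorem~\ref{thm:simple}: the linearization of the primitive equations at a generic solution is irreducible, up to systems whose solutions depend on functions of at most two variables. This notion of irreducibility goes back to Tsarev~\cite{Ts} and to Cassidy and Singer~\cite{CS}. For ordinary differential equations, linearization was used to restrict relations between solutions in~\cite{DF}, and linearization along a particular solution was used to prove irreducibility in~\cite{CW}. A nonexistence theorem of a related kind, for zero-curvature representations of multidimensional systems, is due to Marvan~\cite{Ma}. We also use the standard pseudodifferential decoupling of a first-order system~\cite{Ta} and the critical-level exponents of a stratified shear flow~\cite{Mi}.

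Section~\ref{sec:eq} introduces the equations. Section~\ref{sec:point} presents the point transformations and defines the relations that we allow. Irreducibility is proved in Section~\ref{sec:lin} and the main theorem in Section~\ref{sec:rigid}. Section~\ref{sec:rot} treats the removal of rotation, and Section~\ref{sec:concl} discusses the scope of the results.

\section{The primitive equations}\label{sec:eq}

Let $g$ be a Riemannian metric on an oriented surface with local coordinates $x=(x^1,x^2)$. The Levi-Civita connection~$\nabla$ and the operators $\grad$, $\dv$, $\curl$ refer to~$g$, and $v^\perp$ is the vector~$v$ turned by~$\pi/2$. In pressure coordinates the primitive equations read
\begin{gather}\label{eq:PE}
\begin{split}
&v_t+\nabla_vv+\omega v_p+fv^\perp+\grad\phi=0,\qquad
T_t+v^iT_{x^i}+\omega T_p-\kappa\frac{\omega T}p=\frac J{c_p},\\
&\phi_p+\frac{RT}p=0,\qquad \dv v+\omega_p=0.
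\end{split}
\end{gather}
Here $v$ and $\omega$ are the horizontal and vertical velocities, $\phi$ is the geopotential, $T$ is the temperature, $f=f(t,x)$ is the Coriolis parameter, $J$ is the heating, and $\kappa=R/c_p\in(0,1)$. Repeated indices are summed, with $i,j\in\{1,2\}$. The system studied in~\cite{CP} has flat~$g$, constant~$f$ and $J=J(t,x,p)$.

In terms of the specific volume $\alpha=RT/p$ the system becomes
\begin{gather}\label{eq:E}
\begin{split}
&v_t+\nabla_vv+\omega v_p+fv^\perp+\grad\phi=0,\qquad
\alpha_t+v^i\alpha_{x^i}+\omega\alpha_p=S,\\
&\phi_p+\alpha=0,\qquad \dv v+\omega_p=0,
\end{split}
\end{gather}
where $S=((\kappa-1)\omega\alpha+\kappa J)/p$. Put $z=(z^0,\dots,z^3)=(t,x^1,x^2,p)$ and $w=(v^1,v^2,\alpha,\phi,\omega)$. Until Section~\ref{sec:rot} we allow any smooth $g$, $f$ and $S=S(z,w)$ such that, for fixed~$z$, the function~$S$ and its derivatives are real analytic in~$w$ on the half-space $\alpha>0$. This covers any smooth prescribed heating, Newtonian cooling, and the Boussinesq ocean model $S=0$. All considerations are local.

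We solve~\eqref{eq:E} for $v_t$, $\alpha_t$, $\phi_p$ and $\omega_p$. These are the leading derivatives if we rank first by order, then by $\omega>v>\alpha>\phi$, and then by the number of $t$-differentiations. Each unknown has one leading derivative, so there are no integrability conditions. Hence the infinite prolongation~$\EE$ of~\eqref{eq:E} is a manifold. Its coordinates are~$z$ and the \emph{parametric derivatives}, which are the derivatives of $v,\alpha$ in $(x,p)$ and of $\phi,\omega$ in $(t,x)$, including those of order zero. We write $D_t$, $D_1$, $D_2$, $D_p$, or $D_l$ with $l=0,\dots,3$, for the total derivatives, and set
\[
H=D_t+v^iD_i,\qquad D=H+\omega D_p.
\]
A subscript~$p$ denotes~$D_p$. Objects belonging to a second system of the form~\eqref{eq:E} carry a tilde.

\section{Point transformations and correspondences}\label{sec:point}

Consider a change of variables $\tilde t=\tau(t)$, $\tilde x=X(t,x)$, $\tilde p=P$ with $X^*\tilde g=\mu g$ for each~$t$. It maps particle paths to particle paths if
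\begin{equation}\label{eq:vel}
\tilde v=\frac1{\tau'}X_x(v+Y),\qquad \tilde\omega=\frac{DP}{\tau'},\qquad\mbox{where}\quad Y:=X_x^{-1}X_t.
\end{equation}
The continuity equation says that the flow preserves the product of the area element and~$\mathrm dp$. Given the first continuity equation, the second is therefore equivalent to
\begin{equation}\label{eq:cont}
D(\mu P_p)=0.
\end{equation}

Suppose in addition that $\mu=\mu(t)$ and $P=P(t,p)$. Then $X(t,\cdot)$ preserves the connection, and $\mathcal L_Yg=(\mu'/\mu)g$. Thus
\[
2\nabla_vY=\frac{\mu'}\mu v+(\curl Y)v^\perp,\qquad
\nabla_YY-\frac{\mu'}\mu Y=-\grad\frac{|Y|^2}2.
\]
The covariant acceleration of a curve $X(t,x(t))$ is $X_x(\nabla_t\dot x+2\nabla_{\dot x}Y+Y_t+\nabla_YY)$. Let $\varsigma=1$ if $X$ preserves orientation and $\varsigma=-1$ otherwise. Given the first momentum equation, the second is then equivalent to
\begin{gather}\label{eq:mom}
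\begin{split}
\grad\Big(\phi-\frac{\tau'^2}\mu\tilde\phi\Big)={}&\Big(\frac{\mu'}\mu-\frac{\tau''}{\tau'}\Big)v+(\curl Y+\varsigma\tau'\tilde f-f)v^\perp\\
&+Y_t+\nabla_YY-\frac{\tau''}{\tau'}Y+\varsigma\tau'\tilde fY^\perp.
\end{split}
\end{gather}
Using \eqref{eq:cont}, \eqref{eq:mom} and direct substitution into the other two equations, we see that the point transformation
\begin{gather}\label{eq:T}
\begin{split}
&\tilde t=\tau(t),\qquad \tilde x=X(t,x),\qquad \tilde p=P=\frac{c_2}{\mu(t)}p+q(t),\qquad \tilde v=\frac1{\tau'}X_x(v+Y),\\
&\tilde\omega=\frac{P_t+\omega P_p}{\tau'},\qquad
\tilde\phi=\frac\mu{\tau'^2}\Big(\phi+\frac{|Y|^2}2+\psi(t,x,p)\Big),\qquad
\tilde\alpha=\frac{\alpha-\psi_p}{c_1^2c_2},
\end{split}
\end{gather}
with nonzero constants $c_1$ and $c_2$, maps the first system to the second provided that
\begin{subequations}\label{eq:A}
\begin{gather}
X^*\tilde g=\mu g,\qquad \tau'=c_1\mu,\label{eq:A1}\\
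\varsigma\tau'\tilde f=f-\curl Y,\qquad \grad\psi=-Y_t-(f-\curl Y)Y^\perp,\label{eq:A2}\\
c_1^2c_2\tau'\tilde S=S-\psi_{tp}-\omega\psi_{pp}.\label{eq:A3}
\end{gather}
\end{subequations}

To say that nothing else relates two systems, we use the language of infinitely prolonged equations~\cite{KV}. Let $\BB$ be a manifold with countably many coordinates, on which smooth functions locally depend on finitely many of them. Let it carry commuting vector fields $D_0,\dots,D_3$ and functions $z,w,\tilde z,\tilde w$ such that $(D_lz^{l'})$ is the identity matrix and $(D_l\tilde z^{l'})$ is invertible. Define $\tilde D_l$ by the chain rule. Assume that $w$ and $\tilde w$ satisfy the first and the second system, with the derivatives $D_l$ and $\tilde D_l$ respectively. This gives maps $\pi\colon\BB\to\EE$ and $\tilde\pi\colon\BB\to\tilde\EE$. One should think of~$\BB$ as the prolongation of a system for $w$, $\tilde z$, $\tilde w$ and any auxiliary unknowns. A \emph{solution} of~$\BB$ is an integral manifold of $D_0,\dots,D_3$. It yields a solution of each system.

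\begin{definition}\label{def}
We call $\BB$ a \emph{correspondence} if
\begin{itemize}
\item[(i)] $\pi$ and $\tilde\pi$ are submersions, that is, pullback is injective on cotangent spaces;
\item[(ii)] near each point, $(\pi,\tilde\pi)$ maps $\BB$ into the common zero set of five functions $\Phi_1,\dots,\Phi_5$ on $\EE\times\tilde\EE$ with linearly independent differentials.
\end{itemize}
\end{definition}

Condition~(i) says that each solution by itself is generic: no extra equation is imposed on it. Condition~(ii) says that the pair satisfies five differential relations.

A differential substitution expresses $\tilde z$ and $\tilde w$ through $z$ and derivatives of~$w$. In this case $\BB$ is open in~$\EE$ and (ii) is automatic. We call the substitution \emph{nondegenerate} if (i) holds, as it does for every invertible one. For a B\"acklund transformation satisfying~(i), the functions $\tilde z$ and all derivatives of~$\tilde w$ may depend in addition on finitely many nonlocal variables, say~$s$. Eliminating these from $s+5$ of the expressions by the constant rank theorem gives~(ii) on a dense open set.

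\section{Irreducibility of the linearized equations}\label{sec:lin}

Fix a point of~$\BB$, lying over $z_0=(t_0,x_0,p_0)$, and choose coordinates with $g_{ij}(x_0)=\delta_{ij}$. In this section we only use that $\pi$ is a submersion. Let $K$ be the field of fractions of the ring of formal power series at this point, each in finitely many coordinates. We identify smooth functions with their Taylor series. Put
\[
\DD=K[D_t,D_1,D_2,D_p],\qquad \DD'=K[D_t,D_1,D_2].
\]
The symbols of $D_t,D_1,D_2,D_p$ are denoted by $k_0,k_1,k_2,m$. Those of $H$ and $D$ are $h=k_0+v^ik_i$ and $\Omega=h+\omega m$. We write $k^i=g^{ij}k_j$, $k^\sharp=(k^1,k^2)$ and $|k|^2=k^ik_i$.

The one-forms over~$K$ that annihilate all $D_l$ form a left $\DD$-module~$N$ under the Lie derivative. The map $\delta\colon K\to N$, $\delta F=\mathrm dF-(D_lF)\,\mathrm dz^l$, commutes with each~$D_l$. Let $M\subset N$ be the submodule generated by the entries of
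\[
\ee=(u^1,u^2,a,\varphi,\varpi)^{\mathsf T}:=(\delta v^1,\delta v^2,\delta\alpha,\delta\phi,\delta\omega)^{\mathsf T}.
\]
By~(i), the images of the parametric derivatives under~$\delta$ are a $K$-basis of~$M$. So $M$ is presented by the linearized system $\ell\ee=0$, which has the form
\begin{gather}\label{eq:lin}
\begin{split}
&Du^i+g^{ij}D_j\varphi+v^i_p\varpi=[u],\qquad Da+n\varpi=[u,a,\varphi],\\
&D_p\varphi+a=0,\qquad D_p\varpi+D_iu^i=[u].
\end{split}
\end{gather}
Here $n=\alpha_p-\p S/\p\omega$, and $[\,\cdot\,]$ is a $K$-linear combination of the listed unknowns. We also need the adjoint system. If the multipliers of the equations~\eqref{eq:lin} are named $u^i,-a,\varpi,\varphi$, it reads
\begin{gather}\label{eq:adj}
\begin{split}
&Du^i+D_i\varphi=[u,a,\varphi],\qquad Da+\varpi=[a],\\
&D_p\varphi+na=[u],\qquad D_p\varpi+g^{ij}D_ju^i=[u,a].
\end{split}
\end{gather}
It presents a module~$M^\dagger$. The principal symbols of both systems have determinant $\Omega^3m^2$. Since $\omega\ne0$ in~$K$, both systems can be solved for the $p$-derivatives. Thus $M$ and $M^\dagger$ are free $\DD'$-modules of rank five.

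The characteristic variety of a finitely generated $\DD$-module is the support of the graded module of a good filtration. This variety and the multiplicities of its components do not depend on the filtration. In a short exact sequence the middle variety is the union of the other two, and the multiplicities of its components add~\cite[Appendix~D]{HTT}. We call a module \emph{small} if its characteristic variety has dimension at most two. Equivalently, the $r$th term of a good filtration has dimension $O(r^2)$ over~$K$. Counting dimensions shows that small modules are $\DD'$-torsion. The characteristic variety of~$M$ consists of the hyperplanes $\Omega=0$ and $m=0$, with multiplicities three and two.

Let $\QQ$ be the skew field of fractions of~$\DD'$, and let $\hat\QQ$ be its completion with respect to order. The principal symbol~$\sigma$ extends to~$\hat\QQ$, with values in $K(k_0,k_1,k_2)$. The formal adjoint $c\mapsto c^*$ and the derivation $c\mapsto c_p=[D_p,c]$ also extend, and they do not raise order. In a $\hat\QQ$-space with a chosen basis, the order of a vector is the largest order of its coordinates. Tensor products below are over~$\DD'$, and $D_p$ acts on them by the Leibniz rule.

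\paragraph{The wave part.}
Put $\varpi=H\zeta$, $\uu=(u^1,u^2,a)^{\mathsf T}$ and $\sv=(\varphi,\zeta)^{\mathsf T}$. Since $[D_p,H]=v_p^iD_i$, each of the systems \eqref{eq:lin} and~\eqref{eq:adj} takes the form
\[
D\uu=A\uu+B\sv,\qquad D_p\sv=C\uu+E\sv,
\]
where $A$, $C$, $E$ have order at most zero and $B$ has order at most one. The equation
\begin{equation}\label{eq:ric}
G=H^{-1}\big(B+AG-\omega(G_p+GE+GCG)\big)
\end{equation}
has a unique solution among $3\times2$ matrices over~$\hat\QQ$ of order at most zero, because its right-hand side lowers the order of differences. Let $W=\hat\QQ\varphi\oplus\hat\QQ\zeta$ be the $\DD$-module with $D_p\sv=Z\sv$, where $Z=E+CG$. By~\eqref{eq:ric}, the linear system is solved in~$W$ by $\uu=G\sv$. This defines $\DD$-linear maps $\Pi\colon M\to W$ for~\eqref{eq:lin} and $\Pi^\dagger\colon M^\dagger\to W^\dagger$ for~\eqref{eq:adj}. The construction works over any differential field of characteristic zero, even if $\omega=0$. On $W$ and $W^\dagger$ the operator~$D_p$ does not raise order, so $D$ raises it by exactly one.

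For~\eqref{eq:lin}, the following relations hold in~$W$, where $\simeq$ means equality of leading symbols:
\begin{equation}\label{eq:TG}
\Pi u^i\simeq-\frac{k^i}h\varphi-v_p^i\zeta,\qquad \Pi a\simeq-n\zeta,\qquad
D_p\varphi\simeq n\zeta,\qquad D_p\zeta\simeq\frac{|k|^2}{h^2}\varphi.
\end{equation}
The last two are the hydrostatic Taylor--Goldstein equation.

\begin{lemma}\label{lem:W}
The space $W$ contains no $D_p$-stable $\hat\QQ$-line.
\end{lemma}

\begin{proof}
The line $\hat\QQ\varphi$ is not stable, since $n\ne0$. The line spanned by $\zeta+c\varphi$ is stable only if
\[
Z_{21}+c_p+cZ_{11}=(Z_{22}+cZ_{12})c.
\]
By~\eqref{eq:TG}, the entries $Z_{11}$, $Z_{22}$ have negative order and $Z_{12}$, $Z_{21}$ have order zero. Hence $\ord c=0$, and $\gamma=\sigma(c)$ satisfies $\gamma_p+|k|^2h^{-2}=n\gamma^2$. Regard $\gamma$ as a rational function of~$h$ over $K(k_1,k_2)$, and note that $h_p=k_iv_p^i$. Comparing poles at $h=0$ shows that $\gamma$ has a simple pole there, whose residue $\gamma_0$ satisfies
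\[
(2n\gamma_0+k_iv_p^i)^2=(k_iv_p^i)^2+4n|k|^2.
\]
The quadratic form on the right has determinant $4n(4n+|v_p|^2)/\det g$. This is nonzero in~$K$, because $\alpha_p$ is a parametric derivative. So the form is not a square, a contradiction.
\end{proof}

\begin{lemma}\label{lem:inj}
The maps $\Pi$ and $\Pi^\dagger$ are injective.
\end{lemma}

\begin{proof}
We first prove this for the linearization at one shear flow, and then pass to the general case.

\emph{The shear flow.} Take $g$ flat, $f=S=0$, $y=x^2$ and the solution
\begin{equation}\label{eq:model}
v=(U,0),\quad U=(y+y_0)^2,\qquad \alpha=1+p,\qquad \phi=-p-\tfrac12p^2,\qquad\omega=0.
\end{equation}
For the moment, replace $K$ by~$\mathbb R(y)$. The systems \eqref{eq:lin} and~\eqref{eq:adj} are the cases $\theta=1$ and $\theta=0$ of
\begin{gather*}
Hu^1+\theta U'u^2+D_1\varphi=0,\qquad Hu^2-(1-\theta)U'u^1+D_2\varphi=0,\\
Ha+\varpi=0,\qquad D_p\varphi+a=0,\qquad D_p\varpi+D_iu^i=0.
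\end{gather*}
We use the letters $\ell$, $M$, $\Pi$ in both cases. The elements $e\in M$ with $H^re\in\DD'\varphi+\DD'\varpi$ for some~$r$ form a $\DD'$-submodule, because $\ad_H$ is locally nilpotent. By the equations, this submodule contains the generators and is stable under the central element~$D_p$. Hence it is all of~$M$. Since $\Pi$ is injective on $\DD'\varphi+\DD'\varpi$, it suffices to prove that $H$ is injective on~$M$.

Suppose that $H\mathbf c=\mathbf b\ell$ for rows $\mathbf b,\mathbf c\in\DD^5$. We claim that $\mathbf b\in H\DD^5$. Cancelling~$H$ then gives $\mathbf c\in\DD^5\ell$, as required. Modulo $H\DD$, the entries of~$\mathbf b$ have unique representatives $b_1,\dots,b_5$ free of~$D_t$. On such representatives, right multiplication by~$H$ acts as $b\mapsto\dot b:=[b,H]$. If $b=cD_2^r+\cdots$, where $c\in\mathbb R(y)[D_1,D_p]$ and the dots have lower degree in~$D_2$, then $\dot b=rU'cD_1D_2^{r-1}+\cdots$. The five columns of $\mathbf b\ell\equiv0$ give $b_3=-b_5D_p$, $b_4=\dot b_5D_p$ and the operator identities
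\begin{subequations}
\begin{gather}
\dot b_1-(1-\theta)b_2U'+b_5D_1=0,\label{eq:b1}\\
\theta b_1U'+\dot b_2+b_5D_2=0,\label{eq:b2}\\
b_1D_1+b_2D_2+\dot b_5D_p^2=0.\label{eq:b3}
\end{gather}
\end{subequations}

Let $\theta=1$. If $b_1=0$, all five representatives vanish. Otherwise write $b_1=cD_2^r+\cdots$ with $c\ne0$. By~\eqref{eq:b1}, $b_5=-rU'cD_2^{r-1}+\cdots$. By~\eqref{eq:b3}, $r\geq1$ and $b_2$ has degree $r-1$. The coefficient of~$D_2^r$ in~\eqref{eq:b2} is $(1-r)U'c$, so $r=1$. Then $\dot b_2=\dot b_5=0$, $b_5=-U'c$, and \eqref{eq:b3} gives $b_1=cD_2$. Now \eqref{eq:b2} reads $cU''=0$, which is false.

Let $\theta=0$. If $b_2=0$, all five representatives vanish. Otherwise write $b_2=cD_2^r+\cdots$ with $c\ne0$. By~\eqref{eq:b2}, $b_5$ has degree at most $r-2$. By~\eqref{eq:b3}, $b_1D_1=-cD_2^{r+1}+\cdots$. The coefficient of~$D_2^r$ in~\eqref{eq:b1} is then $-(r+2)U'c\ne0$, again a contradiction. This proves the claim.

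\emph{The general case.} The argument is the same for $\Pi$ and~$\Pi^\dagger$. Iterate~\eqref{eq:ric} and use the rule $H^{-1}c=\sum_{s\geq0}(-1)^s(\ad_H^sc)H^{-1-s}$. This expands the image under~$\Pi$ of any derivative of a generator, uniquely, in the elements
\[
D_1^{s_1}D_2^{s_2}H^{s_0}\varphi,\qquad D_1^{s_1}D_2^{s_2}H^{s_0}\zeta,\qquad s_1,s_2\geq0,\quad s_0\in\mathbb Z,
\]
with finitely many terms of each order. Each coefficient is a universal polynomial in the coefficients of the linear system and their derivatives.

Since the principal symbol has nonzero determinant, the derivatives of order at most~$r$ of the generators span a subspace of~$M$ of dimension $d_r=5\binom{r+3}3$. This is also true for the shear flow. The map~$\Pi$ is injective on that subspace if and only if the matrix of expansion coefficients has a nonzero minor of size~$d_r$. Fix~$r$, and choose such a minor~$\Delta$ that is nonzero for~\eqref{eq:model}. It is a polynomial in $y+y_0$, so we can choose $y_0$ to make it nonzero at the origin.

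For the given system, $\Delta$ is a function on~$\EE$ that is analytic on the connected fibre over~$z_0$. If it is not identically zero on this fibre, its Taylor series at every point of the fibre is nonzero, and then $\Delta\ne0$ in~$K$ by~(i). To find a point where it does not vanish, put
\[
t=t_0+\varepsilon^2\hat t,\quad x=x_0+\varepsilon^3\hat x,\quad p=p_0+\varepsilon^2\hat p,\quad v=\varepsilon\hat v,\quad \phi=\varepsilon^2\hat\phi,
\]
leaving $\alpha$ and $\omega$ unchanged. We obtain a system~\eqref{eq:E} with the data $g_{ij}(x_0+\varepsilon^3\hat x)$, $\varepsilon^2f$ and $\varepsilon^2S$. These are smooth in~$\varepsilon$, and at $\varepsilon=0$ they give the flat system with $f=S=0$. At $\hat z=0$, assign to the parametric derivatives their values for~\eqref{eq:model}. The minor is then continuous in~$\varepsilon$ and nonzero at $\varepsilon=0$, hence nonzero for small $\varepsilon>0$. By the uniqueness in~\eqref{eq:ric}, undoing the scaling only multiplies rows and columns of the matrix by powers of~$\varepsilon$. This gives the required point.
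\end{proof}

\paragraph{Duality.}
Let $L$ be a nonzero $D_p$-stable $\QQ$-subspace of $\QQ\otimes M$, and let $\hat L$ be its span in $V=\hat\QQ\otimes M$. Extend $\Pi$ to~$V$. Clearing denominators shows that $L\cap M\ne0$. By Lemmas~\ref{lem:W} and~\ref{lem:inj} we have $\Pi\hat L=W$, so
\begin{equation}\label{eq:sum}
\hat L+\ker\Pi=V.
\end{equation}
The kernel has the basis $\uu'=\uu-G\sv$, and \eqref{eq:ric} gives $D\uu'=(A-\omega GC)\uu'$. So the matrix of~$D_p$ in this basis is $-\omega^{-1}H$ plus terms of order at most zero.

Write $\ell=\Lambda(D_p-\mathcal A)$, where $\Lambda=\operatorname{diag}(\omega,\omega,\omega,1,1)$ and $\mathcal A$ has entries in~$\DD'$. Since $\ell^*=-(D_p+\mathcal A^*)\Lambda$, the module $M^\dagger$ has a $\DD'$-basis $\ee^\dagger$ with $D_p\ee^\dagger=-\mathcal A^*\ee^\dagger$. The pairing $\langle\mathbf c\ee,\mathbf c'\ee^\dagger\rangle=\sum_s c_s(c'_s)^*$ between $V$ and $V^\dagger=\hat\QQ\otimes M^\dagger$ is nondegenerate and obeys the Leibniz rule for~$D_p$. Hence the annihilator $\hat L^\circ\subset V^\dagger$ is stable. By~\eqref{eq:sum} it embeds in $V^\dagger/(\ker\Pi)^\circ$.

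In the basis of this quotient dual to~$\uu'$, the matrix of~$D_p$ is minus the adjoint of the previous one. It is again $-\omega^{-1}H$ plus terms of order at most zero. Since symbols commute, $D=H+\omega D_p$ does not raise order on the quotient. A linear map between finite-dimensional $\hat\QQ$-spaces raises order by a bounded amount. Therefore, for $e\in\hat L^\circ$, the orders of $D^r\Pi^\dagger e=\Pi^\dagger D^re$ are bounded above as $r\to\infty$. But $D$ raises order by one on~$W^\dagger$, so $\Pi^\dagger e=0$. If $L$ were proper, $\hat L^\circ$ would contain a nonzero element of~$M^\dagger$, contrary to Lemma~\ref{lem:inj}. Thus $L=\QQ\otimes M$.

It follows that the quotient of~$M$ by any nonzero submodule is $\DD'$-torsion. Operators of order at most~$r$ from~$\DD$ and from~$\DD'$, applied to~$\ee$, span the same subspace. Its image in the quotient therefore has dimension~$O(r^2)$. We have arrived at the irreducibility theorem.

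\begin{theorem}\label{thm:simple}
The five-dimensional space $\QQ\otimes M$ has no nonzero proper $D_p$-stable subspace. The quotient of~$M$ by any nonzero $\DD$-submodule is small.
\end{theorem}

\section{Rigidity of correspondences}\label{sec:rigid}

Now let $\BB$ be a correspondence. The operators $\tilde D_l$ generate the same filtered ring~$\DD$. Put
\[
\tilde\delta F=\mathrm dF-(\tilde D_lF)\,\mathrm d\tilde z^l=\delta F-(\tilde D_lF)\eta^l,\qquad \eta^l:=\delta\tilde z^l,
\]
and let $\tilde M\subset N$ be the submodule generated by~$\tilde\delta\tilde w$. Theorem~\ref{thm:simple} applies to both systems.

\paragraph{Particle paths and verticals.}
Some nontrivial $K$-linear combination of the five forms $\mathrm d\Phi_s$ has no components along the four forms~$\mathrm d\tilde z^l$. Its pullback to~$\BB$ is a relation $F_l\,\mathrm dz^l+e+\tilde e=0$ with $e\in M$ and $\tilde e\in\tilde M$. By~(i), not all of $F_l$, $e$, $\tilde e$ vanish. Evaluating on~$D_l$ gives $F_l=0$. Hence $M\cap\tilde M\ne0$.

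By Theorem~\ref{thm:simple}, the quotients of $M$ and~$\tilde M$ by this intersection are small. So $M$ and $\tilde M$ have the same characteristic hyperplanes with the same multiplicities, and $\tilde\Omega^3\tilde m^2$ is proportional to $\Omega^3m^2$. Therefore $\tilde D$ is proportional to~$D$, and $\tilde D_p$ to~$D_p$. With $P:=\tilde p$, this gives
\begin{equation}\label{eq:dir}
\tilde t_p=\tilde x^i_p=0,\qquad \tilde D_p=\frac1{P_p}D_p,\qquad \tilde D=\frac1{D\tilde t}D,\qquad
\tilde v^i=\frac{D\tilde x^i}{D\tilde t},\qquad \tilde\omega=\frac{DP}{D\tilde t}.
\end{equation}

\paragraph{Parameters.}
Let $N_1=M+\tilde M+\sum_l\DD\eta^l$. Put $\tilde v^3=\tilde\omega$ and $\chi^I=\eta^I-\tilde v^I\eta^0$ for $I=1,2,3$. Modulo~$M$, formulas~\eqref{eq:dir} give $\delta\tilde v^I\equiv\tilde D\eta^I-\tilde v^I\tilde D\eta^0$. Modulo~$\tilde M$, we have $\delta\tilde v^I\equiv(\tilde D_l\tilde v^I)\eta^l$. Consequently, modulo $M+\tilde M$,
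\[
\tilde D\chi^I\equiv\sum_{I'=1}^3(\tilde D_{I'}\tilde v^I)\chi^{I'},\qquad
D_p\eta^0=D_p\eta^i=0,\qquad \tilde D_p\chi^i=-(\tilde D_p\tilde v^i)\eta^0.
\]
Here $\tilde D_p\tilde v^1\ne0$ by~(i). The last relation shows that $N_1/(M+\tilde M)$ is generated by the~$\chi^I$. By the first, its characteristic variety lies in $\Omega=0$. The first relation with $I=1$ also expresses $\chi^3$ through $\chi^1$ and~$\chi^2$. So the same module is generated by $\eta^0,\eta^1,\eta^2$, and its characteristic variety lies in $m=0$. Hence it is small.

It follows that $N_1/M$ is small and $\QQ\otimes N_1=\QQ\otimes M$. Thus $\Pi$ extends to a $\DD$-linear map $N_1\to W$ that vanishes on $\DD'$-torsion elements. An element of~$N_1$ annihilated by~$D_p$ spans a stable subspace of dimension at most one, so it is torsion by Theorem~\ref{thm:simple}.

Call $F\in K$ a \emph{parameter} if $\delta F$ is $\DD'$-torsion. The torsion elements form a $\DD$-submodule of~$N$, since $ce=0$ implies $cD_pe=-c_pe$. Hence total derivatives of parameters and smooth functions of parameters are parameters. The variables~$z$ are parameters, and we have just shown that $\tilde t$ and $\tilde x$ are too.

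We will use the following splitting rule. If a smooth function of parameters and of parametric derivatives of~$w$ vanishes in~$K$, then so do its partial derivatives with respect to the latter. Indeed, applying~$\delta$ shows that a combination of basis elements of~$M$, with these partial derivatives as coefficients, is torsion. But $M$ is free over~$\DD'$.

\paragraph{Comparison of the wave parts.}
Let $\tilde u,\tilde a,\tilde\varphi,\tilde\varpi\in W$ be the images of~$\tilde\delta\tilde w$ under~$\Pi$. They satisfy the second linearized system. They do not all vanish, since $\Pi$ is injective on $M\cap\tilde M$.

On leading symbols in~$W$, the operators $\tilde D_t,\tilde D_1,\tilde D_2$ act as multiplication by the linear forms $\tilde k_0,\tilde k_1,\tilde k_2$. These are obtained from $k_0,k_1,k_2$ by the chain rule for $(t,x)\mapsto(\tilde t,\tilde x)$. The operator $\tilde H$ differs from $(D\tilde t)^{-1}H$ by a multiple of~$D_p$. So it acts on symbols as $\tilde h=h/D\tilde t$, and it is invertible on the complete space~$W$.

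Put $\tilde\zeta=\tilde H^{-1}\tilde\varpi$ and $r=\max(\ord\tilde\varphi,\ord\tilde\zeta)$. Since $\tilde D$ raises order by exactly one, the first line of~\eqref{eq:lin} shows that $\tilde u$ and $\tilde a$ have order at most~$r$. In particular $r$ is finite. At order~$r$ we obtain, as in~\eqref{eq:TG},
\begin{equation}\label{eq:TG2}
\tilde u\simeq-\frac{\tilde k^\sharp}{\tilde h}\tilde\varphi-(\tilde D_p\tilde v)\tilde\zeta,\qquad
D_p\tilde\varphi\simeq P_p\tilde n\tilde\zeta,\qquad
D_p\tilde\zeta\simeq P_p\frac{|\tilde k|^2}{\tilde h^2}\tilde\varphi.
\end{equation}
As $\tilde n\ne0$, the middle relation shows that $\ord\tilde\varphi=r$.

By~\eqref{eq:dir}, $\tilde v$ is an invertible projective function of~$v$, whose coefficients are parameters annihilated by~$D_p$. Let $\Gamma=\p\tilde v/\p v$. Then $\tilde D_p\tilde v=\Gamma v_p/P_p$ and $\tilde u=\Gamma\,\Pi u-(\tilde D_p\tilde v)\Pi\eta^3$. Writing $\wedge$ for the determinant of two vectors, we eliminate~$\eta^3$:
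\[
\tilde u\wedge\Gamma v_p=(\det\Gamma)\,\Pi u\wedge v_p.
\]
By \eqref{eq:TG} and~\eqref{eq:TG2}, the two sides have orders exactly $r$ and~$0$. Thus $r=0$ and
\begin{equation}\label{eq:rho}
\tilde\varphi\simeq\rho\varphi,\qquad \rho=\frac{\det\Gamma}{D\tilde t}\,\frac{k^\sharp\wedge v_p}{\tilde k^\sharp\wedge\Gamma v_p}.
\end{equation}
Put $\nu=1/(P_p\tilde n)$. The middle relation of~\eqref{eq:TG2} gives $\tilde\zeta\simeq\nu(\rho_p\varphi+n\rho\zeta)$. Insert this into the last relation and collect the coefficients of $\zeta$ and~$\varphi$:
\begin{equation}\label{eq:key}
(\nu n\rho^2)_p=0,\qquad (\nu\rho_p)_p\,h^2+\nu n\rho\,|k|^2=\rho P_p(D\tilde t)^2|\tilde k|^2.
\end{equation}

The first equation says that $\rho_p/\rho\in K$. The numerator in~\eqref{eq:rho} has the logarithmic derivative $(k^\sharp\wedge v_{pp})/(k^\sharp\wedge v_p)$. This has a pole, because $v_p\wedge v_{pp}\ne0$ by~(i). The pole can cancel only if the linear form in the denominator of~\eqref{eq:rho} is proportional to the numerator. Hence $\rho\in K$.

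The second equation in~\eqref{eq:key} is now an identity between quadratic forms in $(h,k_1,k_2)$. Its right-hand side has rank two, so the coefficient of~$h^2$ vanishes. Thus $|k|^2=\mu|\tilde k|^2$ with $\mu=P_p(D\tilde t)^2/(\nu n)$. The kernels of these two forms are spanned by the total differentials of $t$ and~$\tilde t$. Therefore $D_i\tilde t=0$. In the notation $\tau=\tilde t$, $X=\tilde x$, with all derivatives understood as total ones, we get $X^*\tilde g=\mu g$ and~\eqref{eq:vel}. In particular, $\mu$ is a parameter and $\mu_p=0$.

Moreover, $\Gamma=X_x/\tau'$ and $\tilde k^\sharp=X_xk^\sharp/\mu$, so \eqref{eq:rho} gives $\rho=\mu/\tau'^2$. Then $\nu n\rho^2=\rho P_p$, and the first equation in~\eqref{eq:key} becomes $P_{pp}=0$. The elements $\delta P_p$ and $\delta(P-pP_p)$ of~$N_1$ are thus annihilated by~$D_p$. Hence $P$ is a parameter too.

\paragraph{Splitting.}
Splitting~\eqref{eq:cont} with respect to $v$ and~$\omega$ shows that all total derivatives of $c_2:=\mu P_p$ vanish. Let $\bar{\mathrm d}$ be the total differential in $(x,p)$. By~\eqref{eq:vel} and the momentum and hydrostatic equations of both systems,
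\[
\bar{\mathrm d}\tilde\phi+\tilde\alpha\,\bar{\mathrm d}P=\rho\,(\bar{\mathrm d}\phi+\alpha\,\mathrm dp)+\Theta_i\,\mathrm dx^i,
\]
where the $\Theta_i$ are polynomials in~$v$ whose coefficients are parameters. Apply $\bar{\mathrm d}$ and take the exterior product with~$\bar{\mathrm d}P$. The left-hand side gives zero. On the right, the derivatives $\alpha_{x^i}$ occur only in $\rho\,\bar{\mathrm d}\alpha\wedge\mathrm dp\wedge\bar{\mathrm d}P$. Splitting with respect to them gives $D_iP=0$, and hence $D_i\mu=0$.

Equation~\eqref{eq:mom} now applies. Take its curl and split with respect to the derivatives~$v^j_{x^i}$. The coefficients of $v$ and $v^\perp$ in~\eqref{eq:mom} must vanish. This gives $\tau'=c_1\mu$, where all total derivatives of~$c_1$ vanish, and the first equation in~\eqref{eq:A2}. Define $\psi$ by the formula for~$\tilde\phi$ in~\eqref{eq:T}. What remains of~\eqref{eq:mom} is the second equation in~\eqref{eq:A2}. It shows that $D_1\delta\psi$ is torsion, so $\psi$ is a parameter. The hydrostatic equation gives the formula for~$\tilde\alpha$, and the thermodynamic equation gives~\eqref{eq:A3}. After $\tilde w$ is expressed by~\eqref{eq:T}, repeated splitting shows that \eqref{eq:A3} holds together with all its partial derivatives in~$w$.

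These final identities involve only smooth functions, and the point of~$\BB$ was arbitrary. So they hold throughout~$\BB$. Along a solution of~$\BB$, the parameters become functions of~$z$ with the dependence shown in~\eqref{eq:T}, and \eqref{eq:A3} holds identically in~$w$ by analyticity. For a differential substitution we have $N=M$. Every parameter then satisfies $\delta F=0$, so it is a function of~$z$ alone. The proof of the main result is complete.

\begin{theorem}\label{thm:rigid}
Let $\BB$ be a correspondence between two systems of the form~\eqref{eq:E}. For every solution of~$\BB$, the solution~$\tilde w$ is locally the image of~$w$ under a point transformation \eqref{eq:T}--\eqref{eq:A} between the two systems. This transformation may depend on the solution of~$\BB$.

A nondegenerate differential substitution of any order between two such systems is locally a single point transformation \eqref{eq:T}--\eqref{eq:A}. In particular, these transformations constitute the equivalence groupoid of the class~\eqref{eq:E}.
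\end{theorem}

\begin{remark}
Neither condition in Definition~\ref{def} can be omitted, and five cannot be replaced by four. The substitution sending every~$w$ to one fixed solution~$\tilde w$ satisfies~(ii) but not~(i). The four relations $\tilde z=z$ are compatible with~(i) and hold for arbitrary pairs of solutions on a common domain. Dependence of the transformation on the solution also occurs, since the arbitrary functions in~\eqref{eq:T} can be included among the unknowns of~$\BB$.
\end{remark}

\section{Removal of rotation}\label{sec:rot}

We return to~\eqref{eq:PE} and first suppose that the heating is \emph{prescribed}, that is, $J=J(z)$ and $\tilde J=\tilde J(\tilde z)$. Condition~\eqref{eq:A3} becomes
\[
\frac{(\tilde\kappa-1)(P_t+\omega P_p)(\alpha-\psi_p)+c_1^2c_2\tau'\tilde\kappa\tilde J}P
=\frac{(\kappa-1)\omega\alpha+\kappa J}p-\psi_{tp}-\omega\psi_{pp}.
\]
The coefficient of~$\omega\alpha$ gives $q=0$ and $\tilde\kappa=\kappa$. That of~$\alpha$ gives $P_t=0$, and that of~$\omega$ gives $p\psi_{pp}=(\kappa-1)\psi_p$. Also $\grad\psi_p=0$ by~\eqref{eq:A2}. The remaining terms determine~$\tilde J$.

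\begin{corollary}\label{cor:groupoid}
For systems~\eqref{eq:PE} with prescribed heating, the transformations in Theorem~\ref{thm:rigid} are exactly those of the form~\eqref{eq:T} that satisfy \eqref{eq:A1}, \eqref{eq:A2} and
\[
\tilde\kappa=\kappa,\quad \mu'=0,\quad q=0,\quad \psi=\psi^0(t,x)+\psi^1(t)p^\kappa,\quad
\tilde J=\frac\mu{\tau'^3}\big(J-\psi^1_tp^\kappa\big).
\]
\end{corollary}

Here $c_2>0$, since pressures are positive. For flat metrics and $f=\tilde f=J=\tilde J=0$, the field $Y$ depends on~$t$ only, and we recover the point symmetry group found in~\cite{CP}.

Now put $\tilde f=0$. Then \eqref{eq:A2} says that $f=\curl Y$ and that $Y_t$ is a gradient, so $f_t=0$. The field $Y(t,\cdot)$ is homothetic, meaning that $\mathcal L_Yg$ is a constant multiple of~$g$. For prescribed heating it is a Killing field, because $\mu'=0$. Conversely, let $f=\curl Y$ for a time-independent homothetic field~$Y$. Take for~$X$ the flow of~$Y$, put $\tilde g=g$, $c_1=c_2=1$, $q=\psi=0$, and define $\tau$ and $\tilde S$ by \eqref{eq:A1} and~\eqref{eq:A3}. All conditions~\eqref{eq:A} then hold with $\tilde f=0$. This yields the criterion.

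\begin{theorem}\label{thm:rotation}
Consider systems~\eqref{eq:PE} with prescribed heating. Suppose that such a system is related to one with $\tilde f=0$, either by a nondegenerate differential substitution defined at a point over~$z_0$ or by a correspondence with a solution defined near~$z_0$. Then, near $(t_0,x_0)$, the function $f$ is independent of~$t$ and equals $\curl Y$ for a Killing field~$Y$ of~$g$.

Conversely, if $f=\curl Y$ for a Killing field~$Y$ with flow~$X$, then
\[
\tilde t=t,\quad \tilde x=X(t,x),\quad \tilde p=p,\quad \tilde v=X_x(v+Y),\quad \tilde\omega=\omega,\quad
\tilde\phi=\phi+\tfrac12|Y|^2,\quad \tilde T=T
\]
maps the system to the one with $\tilde f=0$ and $\tilde J(\tilde z)=J(z)$.

If the heating rates may depend on the unknown functions, the criterion is the same with homothetic fields in place of Killing fields.
\end{theorem}

Homothetic fields of the plane have constant curl. Those of a round sphere are infinitesimal rotations, even locally, since the curvature is a nonzero constant.

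\begin{corollary}
Whatever the heating, rotation is removable on the plane in the above sense if and only if $f$ is constant. In particular, $f=f_0+\beta y$ with $\beta\ne0$ is not removable. On a round sphere, rotation is removable if and only if $f=2\Omega_0\sin\vartheta$, where $\Omega_0$ is constant and $\vartheta$ is the latitude with respect to some axis.
\end{corollary}

The transformation of~\cite[Theorem~1]{CP} is the case $Y=\frac12fx^\perp$ of Theorem~\ref{thm:rotation}.

\begin{remark}
Proper homotheties have a physical use. On the plane with constant~$f$, consider Newtonian cooling $J=-\lambda c_pT$ with constant~$\lambda$. Take
\[
Y=\frac f2x^\perp-\frac{\lambda}{2(1-\kappa)}x,\qquad \mu=\tau'=e^{-\lambda t/(1-\kappa)},\qquad P=\frac p\mu,\qquad\psi=0.
\]
Then \eqref{eq:A} holds with $\tilde\kappa=\kappa$ and $\tilde f=\tilde J=0$. So one transformation removes both the rotation and the cooling.
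\end{remark}

\section{Conclusion}\label{sec:concl}

We have found every correspondence between two systems of primitive equations, for arbitrary horizontal metrics and Coriolis parameters and for a wide class of heating rates. Each reduces to the point transformations \eqref{eq:T}--\eqref{eq:A}. For prescribed heating, the Coriolis force can therefore be removed only when it is produced by a steady rigid motion of the surface. This is the case for the $f$-plane and for the rotating sphere, but not for the $\beta$-plane.

The results are local and concern generic solutions of the frictionless equations. They do not exclude relations between special families of solutions, and they do not take boundary conditions into account. Nor do they classify infinitesimal generalized symmetries, which need not generate relations of finite order.

\end{document}
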